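\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\given}{\,|\,}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\etaloc}{\eta_{\mathrm{loc}}}
\DeclareMathOperator{\pa}{pa}

\title{A short analysis of Bayesian network structure learning\\ via likelihood ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
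\maketitle

\begin{abstract}
We give a short, elementary proof of the sample complexity bound of Gao and Aragam for learning a Bayesian network by greedy Markov boundary search. Markov's inequality replaces the theory of minimax entropy estimation, and one union bound replaces the probabilistic induction over greedy steps and layers. The bound also improves: for fixed gaps and boundary size, it is logarithmic in the number of nodes. The theorem as printed needs a correction, because its hypothesis concerns one conditional mutual information while its algorithm tests another. We give a five-node counterexample, and we prove the theorem under both ways of removing the mismatch. One keeps the printed algorithm and the other keeps the printed hypothesis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Bayesian network describes a joint distribution through a directed acyclic graph (DAG), and structure learning is the task of recovering this graph from samples. \citet{gao2021} proposed an algorithm for this task, called Testing and Masking (TAM), which needs neither a parametric model nor faithfulness. It finds one layer of the graph at a time, and it keeps its conditioning sets small by a forward greedy search for Markov boundaries. Their main result (Theorem~5.1 there) says that TAM recovers a DAG with $d$ nodes and $r$ layers, with probability $1-\epsilon$, from
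\begin{equation}
\label{eq:printed}
n\gtrsim\frac{d^2r\log^3d}{(\Delta^*)^2\,\epsilon}
\end{equation}
samples. Here $\Delta^*$ is the smallest of several gaps and thresholds, and the Markov boundaries have size at most $M\lesssim\log d$.

In this paper, we prove this guarantee from first principles. The original proof imports the risk bound of \citet{wu2016}, which rests on best polynomial approximation. It then multiplies conditional success probabilities, first along each greedy search and then along the layers. We use instead the fact that an empirical conditional entropy is a minimum of log-losses. The log-loss of the true distribution is an i.i.d.\ average, and no competitor is likely to beat it by much, because a likelihood ratio has mean one. The rest of the argument is deterministic.

\subsection{Contributions}

\begin{enumerate}
\item \emph{A short proof} (Appendix~\ref{app:main}). It consists of one tail bound (Lemma~\ref{lem:est}), one deterministic statement about the algorithm (Proposition~\ref{prop:det}) and a union bound. It uses no result of \citet{gao2021} and no result on entropy estimation.

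\item \emph{A smaller sample size} (Theorem~\ref{thm:main}, Corollary~\ref{cor:printed}). For $M\lesssim\log d$, the argument needs only
\[
n\gtrsim\frac{\log(d/\epsilon)}{(\Delta^*)^2}+\frac{2^M\log^2d}{\Delta^*}.
\]

\item \emph{A correction} (Example~\ref{ex:mask}). The printed hypothesis bounds a mutual information conditioned on all earlier layers, whereas the printed algorithm conditions on a Markov boundary. The original proof equates the two. They can differ, and the printed statement is then false. Theorem~\ref{thm:main}(a) keeps the algorithm and puts the hypothesis on the quantity it tests. This is the printed hypothesis whenever the two agree, for instance under faithfulness. Theorem~\ref{thm:main}(b) keeps the hypothesis in full generality and tests the quantity that it concerns, at a higher computational cost.

\item \emph{The range of $M$} (Example~\ref{ex:M}). The constant in $M\lesssim\log d$ cannot be arbitrary in \eqref{eq:printed}. We obtain \eqref{eq:printed} throughout the range that the original proof requires, and also whenever $2^M\lesssim d^2r$.
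\end{enumerate}

\subsection{Related work}

The algorithm, the two conditions and the reason that masking isolates a layer are due to \citet{gao2021}. Their greedy search is the forward phase of IAMB \citep{tsamardinos2003}. Related nonparametric methods appear in \citet{gao2020} and \citet{rajendran2021}. We know of no other proof of their theorem, and of no earlier correction.

The closest argument to ours is that of \citet{netrapalli2012} for undirected models; see also \citet{abbeel2006}. They control empirical conditional entropies simultaneously over all sets made of part of a neighborhood and one further node, and then analyze greedy search deterministically. We borrow this scheme. Their estimate passes through total variation and, in our notation, needs at least order $16^M/(\Delta^*)^4$ samples, so it does not give \eqref{eq:printed}.

Both halves of Lemma~\ref{lem:est} have precedents. Concentration of a log-likelihood, uniformly in the distribution, was established by \citet{zhao2020}; the binary case needed here has a very short proof. A union bound over likelihood ratios underlies the method of types \citep[Chapter~11]{cover2006} and minimum complexity estimation \citep{barron1991}. \citet{friedman1996} used Sanov's theorem in a similar way for Bayesian networks.

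\section{Preliminaries}
\label{sec:bg}

\paragraph{Notation}
As in \citet{gao2021}, $P$ is a strictly positive distribution of $X\in\{0,1\}^d$. We observe independent copies $X^{(1)},\dots,X^{(n)}$. Let $V=\{1,\dots,d\}$. We abbreviate $H(X_k\given X_S)$ to $H(k\given S)$, and write
\[
I(k;\ell\given S)=H(k\given S)-H(k\given S\cup\{\ell\}).
\]
Logarithms are natural, and a minimum over the empty set is $+\infty$.

\paragraph{Graphical models}
Let $G$ be a minimal I-map of $P$. This means that $G$ is a DAG with $P(x)=\prod_kP(x_k\given x_{\pa(k)})$, and that deleting any edge destroys this factorization. To avoid trivialities, we assume that $G$ has an edge. Put $A_0=\emptyset$, let the layer $L_{j+1}$ consist of the nodes outside $A_j$ whose parents all lie in $A_j$, and put $A_{j+1}=A_j\cup L_{j+1}$. There are $r$ layers.

For $k\notin A_j$, the Markov boundary $m_{jk}$ is the minimal set $m\subseteq A_j$ with $X_k\indep X_{A_j\setminus m}\given X_m$. It is unique because $P$ is positive \citep[Chapter~3]{pearl1988}. Let $M=\max_{j,k}|m_{jk}|\ge1$; any upper bound would serve equally well below. By definition,
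\begin{equation}
\label{eq:mb}
H(k\given m_{jk})=H(k\given A_j),\qquad I(k;\ell\given m_{jk})=0\quad(\ell\in A_j\setminus m_{jk}).
\end{equation}
By the factorization, the variables in $L_{j+1}$ are independent given $X_{A_j}$, and the conditional law of each depends only on its parents. By minimality, no parent can be dropped. Hence
\begin{equation}
\label{eq:layer}
m_{jk}=\pa(k),\qquad I(k;i\given m_{jk})=I(k;i\given A_j)=0\qquad(k\in L_{j+1},\ i\in L_{j+1}\setminus\{k\}).
\end{equation}

\section{Estimating conditional entropies}
\label{sec:est}

Fix a node $k$ and a set $S\subseteq V\setminus\{k\}$. The log-loss of a conditional distribution $q(x_k\given x_S)$ is
\[
R(q)=-\frac1n\sum_{s=1}^n\log q\big(X_k^{(s)}\given X_S^{(s)}\big).
\]
Write $p$ for the true conditional distribution, so that $\E R(p)=H(k\given S)$.

\begin{lemma}
\label{lem:est}
Let $0<t\le1$. Let $\Q$ be a fixed finite family of conditional distributions such that $\min_{q\in\Q}R(q)\le R(p)+t$ for every sample. Then
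\[
\Pr\Big(\big|\min_{q\in\Q}R(q)-H(k\given S)\big|>2t\Big)\le2e^{-nt^2/4}+|\Q|\,e^{-nt}.
\]
\end{lemma}

Let $\wh H$ and $\wh I$ be the plug-in estimators, that is, $H$ and $I$ computed under the empirical distribution. Then $\wh H(k\given S)$ is the log-loss of the empirical conditional distribution, which we take to be uniform at unobserved values of $x_S$. This distribution minimizes $R$ over all $q$, and it is determined by $2^{|S|+1}$ counts. Taking $\Q$ to be the set of its possible values, we see that Lemma~\ref{lem:est} applies to $\wh H(k\given S)$ for every $t\in(0,1]$, with
\begin{equation}
\label{eq:types}
\log|\Q|\le2^{|S|+1}\log(n+1).
\end{equation}
The algorithm of \citet{gao2021} leaves the estimator open, and their analysis uses that of \citet{wu2016}. Appendix~\ref{app:wy} transfers our result to that choice.

\section{Learning DAGs}
\label{sec:dag}

\subsection{Conditions}

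The following are Conditions~1 and~2 of \citet{gao2021}.

\begin{condition}
\label{cond:ident}
For all $j$ and all $k\notin A_{j+1}$, some ancestor $i=i(j,k)\in L_{j+1}$ of $k$ satisfies $H(i\given A_j)<H(k\given A_j)$ and $I(k;i\given A_j)>0$.
\end{condition}

\begin{condition}
\label{cond:pps}
For all $j$, $k\notin A_j$, $m\subsetneq m_{jk}$ and $\ell\in A_j\setminus m_{jk}$, some $c\in m_{jk}\setminus m$ satisfies $I(k;c\given m)>I(k;\ell\given m)$.
\end{condition}

Fix any choice of the ancestors $i=i(j,k)$. With minima over $j$ and $k\notin A_{j+1}$, set
\[
\Delta=\min\big[H(k\given A_j)-H(i\given A_j)\big],\qquad
\eta=\min I(k;i\given A_j),\qquad
\etaloc=\min I(k;i\given m_{jk}).
\]
With indices ranging as in Condition~\ref{cond:pps}, set
\[
\wt\Delta=\min_{j,k,m,\ell}\Big[\max_cI(k;c\given m)-I(k;\ell\given m)\Big],\qquad
\xi=\tfrac12\min_{j,k,m,c}I(k;c\given m).
\]
For thresholds $\omega,\kappa>0$, put $\Delta^*=\min(\Delta/2,\wt\Delta/2,\omega,\kappa)$, and note that $\Delta^*<1$. All of these quantities except $\etaloc$ are those of the original theorem.

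\subsection{Algorithm}
\label{sec:alg}

\begin{algorithm}[ht]
\caption{TAM \citep{gao2021}}
\label{alg:tam}
\textbf{Input:} the sample and thresholds $\omega,\kappa$. \quad\textbf{Output:} $\wh G$.\\
Start from $A=\emptyset$ and repeat the following round until $A=V$. Break ties arbitrarily.
\begin{enumerate}
\item \emph{Boundary search.} For each $k\notin A$, start from $\wh m_k=\emptyset$. While some $\ell\in A\setminus\wh m_k$ has $\wh I(k;\ell\given\wh m_k)>\kappa$, add a maximizing $\ell$ to $\wh m_k$. Then set $\wh h_k=\wh H(k\given\wh m_k)$.
\item \emph{Testing and masking.} Scan $V\setminus A$ in increasing order of $\wh h$, with all nodes initially unmasked. On reaching an unmasked node $i$, accept it, and mask every later node $k$ whose test statistic $\tau_{ki}$ is at least $\omega$.
\item Give each accepted node $k$ the parent set $\wh m_k$ in $\wh G$, and add it to $A$.
\end{enumerate}
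\end{algorithm}

\citet{gao2021} describe two choices for the statistic $\tau_{ki}$ in Algorithm~\ref{alg:tam}.

\paragraph{The local test}
Their Algorithm~3, which is the subject of the printed theorem, conditions on the estimated boundary:
\[
\tau_{ki}=\wh I(k;i\given\wh m_k)=\wh h_k-\wh H(k\given\wh m_k\cup\{i\}).
\]
With this test, the running time is polynomial in $n$ and $d$.

\paragraph{The ancestral test}
Their Algorithm~1 asks for an estimate of $I(k;i\given A)$. The set $A$ may be too large for the plug-in estimator, so we take
\[
\tau_{ki}=\wh h_k-\wt H(k\given A\cup\{i\}),
\]
where $\wt H(k\given S)$ is the least log-loss among all $q$ of the form
\begin{equation}
\label{eq:family}
q(x_k\given x_S)=\sum_{x_{T\setminus S}}q_k(x_k\given x_T)\prod_{c\in T\setminus S}q_c(x_c\given x_{T_c}).
\end{equation}
Here $T\subseteq V\setminus\{k\}$ and $T_c\subseteq S$ are sets of size at most $M$, and $q_k,q_c$ are conditional probability tables whose entries are multiples of $1/n$. This estimator takes a bound $M$ as input and involves an exhaustive search. We do not claim that it runs in polynomial time.

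\subsection{Main statistical guarantees}

\begin{theorem}
\label{thm:main}
Assume Conditions~\ref{cond:ident} and~\ref{cond:pps}. Run Algorithm~\ref{alg:tam} with $0<\kappa\le\xi$ and either
\begin{enumerate}[label=\textup{(\alph*)}]
\item the local test and $0<\omega\le\etaloc/2$, or
\item the ancestral test and $0<\omega\le\eta/2$.
\end{enumerate}
There is a universal constant $C$ such that, for all $\epsilon\in(0,1)$, we have $\wh G=G$ with probability at least $1-\epsilon$ whenever
\begin{equation}
\label{eq:n}
n\ge C\left(\frac{M+\log(d/\epsilon)}{(\Delta^*)^2}+\frac{M2^M(M+\log d)}{\Delta^*}\right).
\end{equation}
\end{theorem}

The theorem follows from Lemma~\ref{lem:est} and the next statement, in which there is no randomness. The proofs are in Appendix~\ref{app:main}.

\begin{proposition}
\label{prop:det}
In the setting of Theorem~\ref{thm:main}, suppose that for every $j$ the following estimates have error less than $\Delta^*/2$:
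\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wh H(k\given S)$, for all $k\notin A_j$ and $S\subseteq V\setminus\{k\}$ with $|S\setminus m_{jk}|\le1$;
\item in case \textup{(b)}, also $\wt H(k\given A_j\cup\{i\})$, for all $i\in L_{j+1}$ and $k\notin A_j\cup\{i\}$.
\end{enumerate}
Then $\wh G=G$.
\end{proposition}

This list of estimates does not depend on the sample, although the path of the greedy search does. We therefore never have to condition on the success of earlier steps.

\begin{corollary}
\label{cor:printed}
Suppose that $M\lesssim\log d$, and that $2^M\lesssim d^2r$ or $n\gtrsim4^M/M^4$. Then Theorem~\ref{thm:main} holds with \eqref{eq:printed}, for a large enough implied constant, in place of \eqref{eq:n}.
\end{corollary}

Two points relate this to the printed theorem. First, the last step of the original proof (Appendix~E.3 there) drops a term $(2^M/(nM))^2$ in favor of $M^2/n$. That step is exactly the requirement $n\gtrsim4^M/M^4$, so the corollary covers its whole range. Example~\ref{ex:M} shows that some restriction of this kind is needed.

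Second, the printed theorem pairs the local test with $\omega\le\eta/2$. Its proof uses the identity $I(k;i\given A_j)=I(k;i\given m_{jk})$, whereas \eqref{eq:mb} gives only
\[
I(k;i\given A_j)-I(k;i\given m_{jk})=H(k\given m_{jk}\cup\{i\})-H(k\given A_j\cup\{i\})\ge0.
\]
When the identity holds, $\etaloc=\eta$ and case (a) is the printed pairing. This is so for every faithful $P$ (Appendix~\ref{app:mask}). In general, the printed pairing can fail even as $n\to\infty$ (Example~\ref{ex:mask}).

\section{Conclusion}

The guarantee for TAM reduces to the accuracy of a fixed list of conditional entropies, and Markov's inequality is enough to control this list. One question remains. Case (b) shows that the original hypotheses suffice statistically, but we do not know whether a polynomial-time algorithm attains \eqref{eq:printed} when $\etaloc$ is much smaller than $\Delta^*$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
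\label{app:main}

\subsection{Proof of Lemma~\ref{lem:est}}

Let $Y=-\log p(X_k\given X_S)\ge0$ and $h=\E Y=H(k\given S)$. Since $X_k$ takes two values, $\E e^Y=2$. For $|\lambda|\le1$, the power series of the exponential gives
\[
\E e^{\lambda Y}\le1+\lambda h+\lambda^2\,\E(e^Y-1)\le e^{\lambda h+\lambda^2}.
\]
Markov's inequality for $e^{\lambda n(R(p)-h)}$, with $\lambda=\pm t/2$, yields $\Pr(|R(p)-h|>t)\le2e^{-nt^2/4}$.

For each $q\in\Q$, the likelihood ratio $e^{n(R(p)-R(q))}$ has mean one, so $\Pr(R(q)<R(p)-t)\le e^{-nt}$. Outside these $1+|\Q|$ events, $\min_{q\in\Q}R(q)$ is within $t$ of $R(p)$, which is within $t$ of $h$. \qed

\subsection{Proof of Proposition~\ref{prop:det}}
\label{app:det}

It suffices to show that a round which starts with $A=A_j$ accepts exactly $L_{j+1}$, with the correct parents. Note that a difference of two listed estimates has error less than $\Delta^*$.

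\emph{Boundary search.} Suppose that the current set for $k$ is $m\subseteq m_{jk}$. By (i), every score $\wh I(k;\ell\given m)$ has error less than $\Delta^*$. If $m\ne m_{jk}$, the best true score in $m_{jk}\setminus m$ is at least $2\xi\ge\kappa+\Delta^*$, and it exceeds every true score in $A_j\setminus m_{jk}$ by at least $\wt\Delta\ge2\Delta^*$. So the search adds an element of $m_{jk}$. If $m=m_{jk}$, all true scores vanish by \eqref{eq:mb}, and the search stops because $\Delta^*\le\kappa$. Hence $\wh m_k=m_{jk}$ and $|\wh h_k-H(k\given A_j)|<\Delta^*/2$.

\emph{Testing and masking.} For $i\in L_{j+1}$, the statistic $\tau_{ki}$ now estimates $I(k;i\given m_{jk})$ in case (a), and $I(k;i\given A_j)$ in case (b), with error less than $\Delta^*\le\omega$. This has two consequences.
\begin{enumerate}[label=(\Alph*)]
\item No node of $L_{j+1}$ masks another, by \eqref{eq:layer}.
\item If $k\notin A_{j+1}$ and $i=i(j,k)$, then $\tau_{ki}>2\omega-\omega=\omega$. Also $i$ precedes $k$ in the scan, since $\wh h_k-\wh h_i>\Delta-\Delta^*>0$.
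\end{enumerate}
Suppose that some node outside $L_{j+1}$ is accepted, and let $k$ be the first. By (B), the scan reached $i(j,k)$ earlier. By (A), that node was unmasked, so it was accepted. By (B), it then masked $k$, a contradiction. Thus only nodes of $L_{j+1}$ are accepted, and by (A) all of them are. Their parent sets are correct by \eqref{eq:layer}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:union}

Proposition~\ref{prop:det} lists at most $rd^22^M+d^2\le N:=2d^32^M$ estimates. Put $t=\Delta^*/8$ and $B=M2^{M+2}$. For large $C$, \eqref{eq:n} gives
\begin{equation}
\label{eq:two}
nt^2\ge4\log(3N/\epsilon)\qquad\text{and}\qquad nt\ge2B\log\big(d(n+1)\big).
\end{equation}
For the second inequality, use $B\log(n+1)\le4B\log B+4\sqrt{n+1}$, which follows by comparing $n+1$ with $B^4$.

We check below that Lemma~\ref{lem:est} applies to each listed estimate with $\log|\Q|\le B\log(d(n+1))$. By \eqref{eq:two}, each then has error greater than $2t=\Delta^*/4$ with probability at most
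\[
2e^{-nt^2/4}+e^{-nt/2}\le3e^{-nt^2/4}\le\epsilon/N,
\]
and a union bound and Proposition~\ref{prop:det} finish the proof.

For the estimates in (i), the check is \eqref{eq:types} with $|S|\le M+1$. This proves case (a).

For the estimates in (ii), let $\Q$ be the family \eqref{eq:family} with $S=A_j\cup\{i\}$. A member of $\Q$ is specified by at most $M+1$ pairs of a set and a table. There are at most $d^M(n+1)^{2^M}$ choices for each pair, which gives the bound on $\log|\Q|$. Next, take $T=\pa(k)$ if $k\in L_{j+1}$, and $T=m_{j+1,k}$ otherwise. Then $X_k$ depends on $X_{S\cup T}$ only through $X_T$. The nodes of $T\setminus S$ lie in $L_{j+1}$, so they are independent given $X_S$ and their parents lie in $S$. Hence
\[
p(x_k\given x_S)=\sum_{x_{T\setminus S}}P(x_k\given x_T)\prod_{c\in T\setminus S}P(x_c\given x_{\pa(c)}).
\]
In each row of these tables, round the smaller probability up to a multiple of $1/n$ and lower the other to match. Every entry keeps at least a fraction $1-2/n$ of its value. Since $nt\ge B\ge4(M+1)$, the resulting $q\in\Q$ satisfies
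\[
q\ge(1-2/n)^{M+1}p\ge e^{-4(M+1)/n}p\ge e^{-t}p.
\]
Thus $R(q)\le R(p)+t$ for every sample. This proves case (b). \qed

\subsection{Proof of Corollary~\ref{cor:printed}}

For $M\lesssim\log d$, the two terms of \eqref{eq:n} are at most constant multiples of $\log d/((\Delta^*)^2\epsilon)$ and $2^M\log^2d/\Delta^*$. The bound \eqref{eq:printed} dominates the first, and it dominates the second if $2^M\lesssim d^2r$. If instead $n\gtrsim4^M/M^4$, the geometric mean of this bound and \eqref{eq:printed} gives
\[
n\gtrsim\frac{2^Md\log^{3/2}d}{M^2\Delta^*}\gtrsim\frac{2^M\log^2d}{\Delta^*},
\]
with a constant that grows with the one in \eqref{eq:printed}. \qed

\section{Examples and extensions}
\label{app:ext}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}. The examples use signs, that is, variables with values $\pm1$. The entropy of a sign with mean $\mu$ decreases in $|\mu|$ and has second derivative $-1/(1-\mu^2)$. For a sign $Z$, put $D=\E(\E[Z\given S,Y]-\E[Z\given S])^2$. Taylor's theorem gives
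\begin{equation}
\label{eq:taylor}
I(Z;Y\given S)\ge D/2,\qquad\text{and}\qquad I(Z;Y\given S)\le2D/3\ \text{ if }\ |\E[Z\given S,Y]|\le1/2.
\end{equation}

\subsection{Comparison of the two tests}
\label{app:mask}

Suppose that $P$ is faithful to $G$, so that conditional independence implies $d$-separation. Then $\etaloc=\eta$. To see this, let $F$ consist of $k$ and its ancestors outside $A_j$. Any parent $b\in A_j$ of a node of $F$ has a directed path to $k$ that meets $A_j$ only at $b$. Faithfulness and \eqref{eq:mb} force $b\in m_{jk}$. The law of $X_F$ given $X_{A_j}$, which is $\prod_{v\in F}P(x_v\given x_{\pa(v)})$, therefore depends on $X_{A_j}$ only through $X_{m_{jk}}$. As $k$ and $i=i(j,k)$ lie in $F$, we get $I(k;i\given A_j)=I(k;i\given m_{jk})$.

Without faithfulness, the local test can fail at $\omega=\eta/2$.

\begin{example}
\label{ex:mask}
Let $G$ have the edges $U\to Y_1$, $U\to Y_2$, $Y_1\to Z$, $Y_2\to Z$ and $W\to Z$. With $\rho=9/10$ and $a=1/8$, define a positive distribution on five signs by
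\[
\E U=\E W=\tfrac12,\quad\E[Y_1\given U]=\rho U,\quad\E[Y_2\given U]=-\rho U,\quad\E[Z\given W,Y_1,Y_2]=\tfrac14W+a(Y_1+Y_2).
\]
Then $G$ is a minimal I-map with layers $\{U,W\}$, $\{Y_1,Y_2\}$, $\{Z\}$. Since $\E[Z\given U,W]=W/4$, the nonempty boundaries are
\[
m_{1,Y_1}=m_{1,Y_2}=\{U\},\qquad m_{1,Z}=\{W\},\qquad m_{2,Z}=\{W,Y_1,Y_2\}.
\]

\emph{The hypotheses hold.} For Condition~\ref{cond:ident}, compare absolute means. At $j=0$, the ancestor $U$ serves for $Y_1$ and $Y_2$ (as $1/2>9/20$), and $W$ serves for $Z$ (as $1/2>1/8$). At $j=1$, either $Y_c$ serves for $Z$ (as $9/10>1/4$). The required mutual informations are bounded below in the next paragraph. Since $\operatorname{Cov}(Y_1+Y_2,Y_c)=1-\rho^2\ne0$, each parent of $Z$ changes the conditional mean of $Z$ given any subset of the other parents. It follows that $\xi>0$. Condition~\ref{cond:pps} holds at $j=1$, where the node outside each boundary is independent of the target. At $j=2$, we have $I(Z;U\given m)=0$ unless $m$ contains exactly one of $Y_1,Y_2$. In that case let $Y$ be the other one. Then $Z\indep U\given(m,Y)$, so
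\[
I(Z;Y\given m)-I(Z;U\given m)=I(Z;Y\given m,U)>0.
\]

\emph{The two gaps differ.} For $I(Y_c;U)$, $I(Z;W)$ and $I(Z;Y_c\given U,W)$, the values of $D$ are $3\rho^2/4$, $3/64$ and $a^2(1-\rho^2)$. The last is the smallest, so $\eta\ge a^2(1-\rho^2)/2$ by \eqref{eq:taylor}. Regression on a binary variable is linear, so for $I(Z;Y_c\given W)$ we have
\[
D=\frac{a^2(1-\rho^2)^2}{1-\rho^2/4}<\frac{a^2(1-\rho^2)}4.
\]
By \eqref{eq:taylor}, $I(Z;Y_c\given W)<a^2(1-\rho^2)/6\le\eta/3$ for $c=1,2$.

\emph{The algorithm fails.} Use the local test with $\omega=\eta/2$, $\kappa=\xi$ and any consistent entropy estimator. The following happens with probability tending to one as $n\to\infty$. The first round is correct and the second finds $\wh m_Z=\{W\}$, by the argument of Appendix~\ref{app:det}; note that $m_{0k}=A_0=\emptyset$. Neither $Y_1$ nor $Y_2$ then masks $Z$. So $Z$ is accepted with the single parent $W$, and $\wh G\ne G$. Adding isolated nodes changes none of this, and makes $M=3$ as small as we like relative to $\log d$.
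\end{example}

\subsection{The size of the boundaries}

\begin{example}
\label{ex:M}
Let $d$ be large and $M=\lceil10\log d\rceil$. Let $X_1,\dots,X_{d-1}$ be independent signs with mean $1/2$, and let the sign $X_d$ have conditional mean $(X_2+\dots+X_{M+1})/(2M)$. Given any set of parents of $X_d$, a further parent has mutual information at least $3/(32M^2)$ with $X_d$, by \eqref{eq:taylor}, and a non-parent has none. Also $\E X_d=1/4$. So both conditions hold, $\etaloc=\eta$, and we may take $\omega=\kappa=\Delta^*=3/(64M^2)$. For fixed $\epsilon$, \eqref{eq:printed} then allows $n\asymp d^2\log^7d$.

At this sample size, the probability that two observations agree on some $M-1$ parents is at most $Mn^2(5/8)^{M-1}$. This tends to zero, because $10\log(8/5)>4$. When there is no such agreement, all plug-in scores given $M-1$ parents vanish, so the search cannot add the last parent. For any entropy estimator that is invariant under relabeling the alphabet, these scores are all equal. If ties go to the smallest index, the search then stops or adds the non-parent $X_1$. In each case $\wh G\ne G$.
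\end{example}

\subsection{Other entropy estimators}
\label{app:wy}

On an alphabet of size $K$, the plug-in estimator already attains the minimax rate when $n\gtrsim K^2/\log^2K$ \citep[Theorem~1 and Proposition~1]{wu2016}. This is the case under \eqref{eq:printed} when $2^M\lesssim d$. Moreover, Appendix~\ref{app:union} gives errors of at most $\Delta^*/4$ where anything below $\Delta^*/2$ would do. So Theorem~\ref{thm:main} holds for every estimator of joint entropies that differs from the plug-in estimator by less than $\Delta^*/8$ for $K\le2^{M+2}$.

This applies to the polynomial estimator of \citet{wu2016}, computed without sample splitting. Let $c_0,c_1,c_2$ be its constants and $b=c_1\log K$. Let $\sum_sa_sx^s$ be the best uniform approximation of degree $\lfloor c_0\log K\rfloor$ to $-x\log x$ on $[0,1]$. To the plug-in term of a cell with count $u$, the estimator adds $1/(2n)$ if $u>c_2\log K$, and otherwise
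\[
\frac bn\Big(\sum_sa_s\frac{u(u-1)\cdots(u-s+1)}{b^s}+\frac ub\log\frac ub\Big).
\]
The coefficients of a polynomial bounded by one on $[0,1]$ are at most exponential in its degree. The total correction is therefore $O(K^\gamma/n)$ for a constant $\gamma$, and one can take $\gamma=2$ when $c_0$ is small. Under \eqref{eq:printed}, the correction is less than $\Delta^*/8$ as soon as $2^{\gamma M}\lesssim d^2r$.

\end{document}
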